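\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathcal{SO}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

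\title[Orbital integrals on classical Lie algebras]{An exact formula for orbital integrals on classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite formula for the orbital integrals of symplectic, orthogonal and unitary Lie algebras of every rank, over any non-Archimedean local field of odd residue characteristic. The element may be any element with separable characteristic polynomial, including a wildly ramified one. The test function may be the unit element or any function on a Moy--Prasad quotient. The formula is a sum of explicit powers of $q$, indexed by hermitian matrices of polynomials over the residue field with prescribed determinants.

As applications, we prove that these integrals depend on the local field only through its residue field, and that in each rank they are given by finitely many polynomials in powers of $q$ that measure the depth of the element. We also obtain a closed formula for $\mathfrak{sp}_{2n}$, for all $n$, when the eigenvalues have order $1/n$.
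\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a classical Lie algebra over a local field, the orbital integral of the unit element counts the self-dual lattices that are stable under a given endomorphism. In this paper we evaluate this count in every rank, in terms of polynomials over the residue field and the slopes of iterated Newton polygons.

\subsection{Background}
Let $F$ be a non-Archimedean local field with ring of integers $\mfo$, uniformizer $\pi$, and residue field $\kappa$ of order $q$ and characteristic $p$. Let $\g$ be $\mathfrak{gl}_n$, the unramified $\mathfrak u_n$, or $\mathfrak{sp}_{2n}$ over $\mfo$, and let $\gamma\in\g(\mfo)$ have separable characteristic polynomial $\chi$. With the measure of \cite{FLN}, the stable orbital integral $\SO_\gamma$ is the volume of the set of elements of $\g(\mfo)$ with characteristic polynomial $\chi$.

Cho, Kang and Lee \cite{CKL} computed $\SO_\gamma$ for $\mathfrak{gl}_2$, $\mathfrak{gl}_3$ and $\mathfrak u_2$ by cutting this set into pieces that have smooth models. In higher rank they obtained lower bounds. For $\mathfrak{sp}_{2n}$ and irreducible $\chi$, their bound is the volume of a single piece, the regular locus.

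An exact formula for $\mathfrak{sp}_{2n}$ has to overcome two difficulties. First, orbital integrals of classical groups are not polynomials in $q$, since they involve hyperelliptic curves \cite{KL,Hal}. Second, $\gamma$ can be wildly ramified when $p\le n$, and then the usual descent to the centralizer of the leading term of $\gamma$ is not available.

\subsection{Main results}
The formula has three ingredients.

\subsubsection{\textbf{The residual tree}}
MacLane's algorithm takes the Newton polygon of $\chi$, factors a residual polynomial, lifts each factor to a new coordinate, and repeats. Its output is a finite tree (Definition \ref{def:tree}). An edge is an interval of slopes $t$. It carries a graded ring $\kk$, which is essentially a finite field with a uniformizer adjoined, and it ends at a residual polynomial $R\in\kk[Y]$.

\subsubsection{\textbf{Slices}}
A \emph{type} is a sequence $W=(W_\lambda)_{\lambda\geq1}$ of graded hermitian spaces over $\kk$. It plays the role of a nilpotent orbit having $\operatorname{rank}W_\lambda$ Jordan blocks of size $\lambda$. Its \emph{slice} $S_t(W)$ is the finite set of homogeneous hermitian block matrices
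\[
H=\diag(Y^\lambda)+\Bigl(\sum_{0\le j<\min(\lambda,\nu)}B_{\lambda\nu j}Y^j\Bigr)_{\lambda,\nu},\qquad \deg Y=t .
\]
Each prime factor of $\det H$ determines a new type, which is read off from the cokernel of $H$.

\subsubsection{\textbf{Histories}}
A \emph{history} $h$ travels from the root of the tree to the leaves, carrying a type. At finitely many interior points of an edge it may change type by choosing a matrix in the current slice whose determinant is a power of $Y$. At the end of the edge it must choose a matrix with determinant $R$. There are finitely many histories. Each has an exponent $a(h)\in\Z_{\ge0}$, given by the dimension counts \eqref{eq:u} and \eqref{eq:a}. The histories that begin with a regular element of $\g(\kappa)$ share one exponent $a_\reg$.

\begin{theorem}[Theorem \ref{thm:stable}]\label{intro1}
Let $\g$ be $\mathfrak{gl}_n$, $\mathfrak u_n$ or $\mathfrak{sp}_{2n}$, with $p$ odd in the last case. For every regular semisimple $\gamma\in\g(\mfo)$,
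\[
\SO_\gamma=q^{\,n-\dim\g}\sum_h q^{\,a(h)-a_\reg},
\]
where $h$ runs over the histories on the residual tree of $\chi$.
\end{theorem}

This is a special case of Theorem \ref{thm:main}. That theorem also treats orthogonal and ramified unitary Lie algebras for odd $p$, individual rational orbits, and all test functions on a Moy--Prasad quotient. The formula has the following consequences.

\begin{theorem}[Theorems \ref{thm:field} and \ref{thm:poly}]\label{intro2}
In the setting of Theorem \ref{intro1}:
\begin{enumerate}
\item $\SO_\gamma$ depends only on the residual tree, and the same trees occur over all local fields with residue field $\kappa$.
\item If each edge $e$ of the tree is lengthened by $2j_e$, with $j_e\in\Z_{\geq0}$, then $\SO_\gamma$ is a polynomial in the numbers $q^{-j_e}$. For given $\g$ and $\kappa$, finitely many such polynomials give all the values of $\SO_\gamma$.
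\end{enumerate}
\end{theorem}

For example, the wildly ramified orbital integrals of $\mathfrak{sp}_{2n}$ over $\mathbb Q_3$ equal the corresponding ones over $\mathbb F_3((\pi))$, for every $n$. Part (2) extends to all ranks the shape of the formulas in \cite{CKL}. In Theorem \ref{thm:closed} we carry out the sum for $\mathfrak{sp}_{2n}$ and all $n\geq2$, when the roots of $\chi$ have order $1/n$.

We do not treat symplectic, orthogonal or ramified unitary algebras when $p=2$. We also do not evaluate the number of matrices with a given determinant in closed form. It includes the number of points on a hyperelliptic curve (Example \ref{ex:hyper}).

\subsection{Comparison with earlier work}
The closest result is the algorithm of Tsai \cite{Tsa}. It applies to all reductive groups when $p$ is sufficiently large, so that every torus is tame. It expresses Shalika germs through point counts on covers of Hessenberg varieties, together with constants obtained by inverting a matrix of nilpotent orbital integrals. For classical groups, our formula removes the tameness hypothesis and leaves no undetermined constants. For large $p$, Theorem \ref{intro2}(2) corresponds to a homogeneity property predicted by Hales and proved in \cite{Tsa}. Elements all of whose root valuations are equal were treated earlier in \cite{CH,GKM}.

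For $\mathrm{GL}_n$, Kivinen and Tsai \cite{KT} have a closed combinatorial formula for tame elements, and Oblomkov \cite{Obl} treats plane branches in equal characteristic without tameness. For unramified unitary groups, Cai and Cui \cite{CC} express the stable integral as a value of the zeta function of an order. Our main new cases are the symplectic and orthogonal ones. The usual theorems on change of the local field assume that $p$ is large \cite{Wal,CHL} or that the two fields are sufficiently close \cite{BI}.

\subsection{Method}
We move each lattice through the building in the direction given by the Jacobson--Morozov filtration of the leading term of $\gamma$. This motion is DeBacker's descent \cite{DeB}, which \cite{Tsa} also uses. The slices are graded hermitian forms of those of Mirkovi\'c and Vybornov \cite{MV} (compare \cite{LWW}), and Lemma \ref{lem:present} is a version of the product decomposition in \cite{GG}.

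To reach wild elements, we never form a centralizer of a leading term. We work with norms on the standard representation that are compatible with an inductive valuation of the polynomial ring, in the sense of MacLane \cite{Mac} (see also \cite{GMN}). This is in the spirit of the simple strata of \cite{BK}. Leading terms are then modules over a graded principal ideal ring, and their classification is unaffected by inseparability.

\subsection{Organization}
Section \ref{sec:measure} writes orbital integrals as sums over norms. Section \ref{sec:tree} constructs the residual tree, and Section \ref{sec:slices} contains the graded linear algebra. We prove the formula in Section \ref{sec:formula}. Sections \ref{sec:app1} and \ref{sec:app2} give the applications.

\section*{Notations}
\begin{itemize}
\item We normalize $\ord(\pi)=1$. The pair $(E,\sigma)$ is either $(F,\mathrm{id})$ or a quadratic \'etale $F$-algebra with its nontrivial automorphism. On $F\times F$, $\ord$ is the minimum of the orders of the two coordinates.

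\item We assume that some $\rho\in\mfo_E$ satisfies $\rho+\sigma(\rho)=1$. Equivalently, $p$ is odd, or $E$ is quadratic and unramified or split. For a $\sigma$-semilinear involution $\tau$, the map $z\mapsto\rho z\pm\tau(\rho z)$ projects onto the $\pm1$-eigenspace. Hence taking these eigenspaces is exact.

\item $V$ is a free $E$-module of rank $N\ge2$ with a nondegenerate $F$-bilinear form satisfying $\langle w,u\rangle=\epsilon\langle u,w\rangle$ and $\langle cu,w\rangle=\langle u,\sigma(c)w\rangle$ for $c\in E$. Here $\epsilon=\pm1$, and $\dagger$ denotes the adjoint. $G$ is the group of $E$-linear isometries and $\g$ is its Lie algebra. The case $E=F\times F$ gives $\mathrm{GL}_N$.

\item We extend $\sigma$ to $E[x]$ by $\sigma(x)=-x$. The element $\gamma\in\g(F)$ has separable characteristic polynomial $\chi\in E[x]$. Thus $V$ is free of rank one over $K=E[x]/(\chi)$, with $x$ acting as $\gamma$.

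\item A \emph{norm} on an $F$-vector space is a function $\alpha$ to $\R\cup\{\infty\}$, infinite only at $0$, with $\alpha(u+w)\ge\min(\alpha(u),\alpha(w))$ and $\alpha(cw)=\ord(c)+\alpha(w)$. The associated graded space $\gr_\alpha$ is an $\R$-graded vector space over $\FF=\gr F=\kappa[\pi^{\pm1}]$ of the same dimension \cite{GI}. The \emph{initial form} of a vector is its image in $\gr_\alpha$.

\item A norm on $V$ is \emph{self-dual} if $\alpha(cw)\ge\ord(c)+\alpha(w)$ for $c\in E$, if $\ord\langle u,w\rangle\geq\alpha(u)+\alpha(w)$, and if the induced $\FF$-valued pairing on $\gr_\alpha V$ is perfect.

\item Isomorphisms of graded objects preserve degrees. A subscript $d\in\R$ on a graded ring or a space of homomorphisms denotes the part of degree $d$.
\end{itemize}

\section{Orbital integrals and norms}\label{sec:measure}

\subsection{The quotient measure}

\begin{lemma}\label{lem:lift}
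Let $\alpha,\alpha'$ be self-dual norms on spaces $V,V'$ as above. Every $\gr E$-linear isometry $\gr_\alpha V\to\gr_{\alpha'}V'$ lifts to an $E$-linear isometry that carries $\alpha$ to $\alpha'$.
\end{lemma}
\begin{proof}
Lifting homogeneous bases gives an $E$-linear bijection $g$ with $\alpha'\circ g=\alpha$. By self-duality $g^\dagger g=1+j$, where $j=j^\dagger$ raises $\alpha$ by at least some $\delta>0$. Replacing $g$ by $g(1-\rho j)$ doubles $\delta$. We iterate and pass to the limit.
\end{proof}

Fix a self-dual norm $\alpha_0$ and $r\in\R$, and put $W^0=\gr_{\alpha_0}V$. Let $f$ be a function on the skew-adjoint $\gr E$-linear endomorphisms of $W^0$ of degree $r$. These form a Moy--Prasad quotient. By averaging, we may assume that $f$ is invariant under the isometry group $U(W^0)$. We regard $f$ as a function on $\g(F)$, supported on the elements that raise $\alpha_0$ by at least $r$. The unit element is the case where $\alpha_0$ is the norm of a self-dual lattice, $r=0$ and $f=1$.

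The centralizer of $\gamma$ is $T(F)=\{c\in K:c\,\sigma(c)=1\}$. The algebra $K$ is a product of $\sigma$-stable fields and of pairs $K'\times K'$ whose factors are exchanged by $\sigma$. Choosing a uniformizer of each $K'$ gives $T(F)=\Lambda\times T_c$, with $\Lambda$ free abelian and $T_c$ compact. The group $\Lambda$ acts freely on norms. Give volume one to $T_c$ and to the stabilizer of $\alpha_0$. By Lemma \ref{lem:lift},
\begin{equation}\label{eq:count}
\OO_\gamma(f):=\int_{T(F)\backslash G(F)}f(g^{-1}\gamma g)\,\frac{dg}{dt}=\sum_{\alpha\bmod\Lambda}f(\gr_\alpha\gamma).
\end{equation}
Here $\alpha$ runs over the self-dual norms with $\gr_\alpha V\cong W^0$ and $\alpha(\gamma w)\ge r+\alpha(w)$. The right side makes sense for any graded space $W^0$ with a perfect pairing, even one that does not come from $V$. Let $\OO^{\mathrm{st}}_\gamma(f)$ be the sum of $\OO_{\gamma'}(f)$ over the $G(F)$-classes $\gamma'$ with characteristic polynomial $\chi$.

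\subsection{The geometric measure}
In this subsection $\g$ is as in Theorem \ref{intro1}, $\alpha_0$ comes from a self-dual lattice, $r=0$, and $\chi$ is integral. The Chevalley morphism maps $\g$ to the affine $n$-space of monic polynomials $P$ of degree $N$ with $\sigma P=(-1)^NP$. Let $\omega_\chi$ be the quotient of the integral volume forms on the fibre over $\chi$. Put $\SO_\gamma(f)=\int f\,|\omega_\chi|$, so that $\SO_\gamma=\SO_\gamma(1)$.

\begin{lemma}\label{lem:geom}
There is a constant $c_\chi$ with $\SO_\gamma(f)=c_\chi\OO_\gamma^{\mathrm{st}}(f)$ for all $f$. If $f_\reg$ is the characteristic function of the cyclic elements of $\g(\kappa)$, then
\[
\SO_\gamma(f_\reg)=q^{\,n-\dim\g}\,\#\{B\in\g(\kappa)\text{ cyclic}:\det(x-B)=\bar\chi\}\ne0 .
\]
\end{lemma}
\begin{proof}
The fibre is $T\backslash G$ and $\omega_\chi$ is $G$-invariant. So $\omega_\chi=\omega_G/\omega_T$ for invariant forms $\omega_G$ and $\omega_T$. Conjugating $\gamma$ to $\gamma'$ over $\bar F$ preserves $\omega_\chi$ and $\omega_G$, and it induces an $F$-isomorphism of the centralizers. Hence the ratio of $|\omega_\chi|$ to $dg/dt$ is the same on all rational orbits.

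At a cyclic matrix $B$, the differential $Z\mapsto-\operatorname{tr}(\operatorname{adj}(x-B)Z)$ of the characteristic polynomial is surjective. It stays surjective on the fixed spaces of $Z\mapsto-Z^\dagger$ and $P\mapsto(-1)^N\sigma P$. So the Chevalley morphism is smooth on the cyclic locus, and the second formula is Weil's formula for the volume of a smooth scheme \cite[Theorem 2.2.5]{Wei}. A cyclic $B$ exists: take multiplication by $x$ on $(\mfo_E/\pi)[x]/(\bar\chi)$, with a suitable scalar multiple of the form $\Res(\sigma(u)w/\bar\chi)$. Symplectic and hermitian spaces over $\kappa$ are determined by their dimension.
\end{proof}

\section{The residual tree}\label{sec:tree}

\subsection{Definition}
A \emph{graded field} is a commutative graded ring whose nonzero homogeneous elements are invertible. Its graded modules have homogeneous bases. A \emph{$\sigma$-field} is a finite graded $\gr E$-algebra $\kk$ with an involution extending $\sigma$, which is either a graded field or a product of two graded fields exchanged by $\sigma$. In the second case we call $\kk$ \emph{split}.

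Let $\eta=\pm1$ and $t\in\R$, and consider $\kk[Y]$ with $\deg Y=t$ and $\sigma Y=\eta Y$. By the division algorithm, every nonzero $\sigma$-stable homogeneous ideal has a monic homogeneous generator. We call the generators of the maximal such ideals \emph{$\sigma$-primes}. If $P$ is a $\sigma$-prime of degree $\ell$ in $Y$, then $\sigma P=\eta^\ell P$ and $\kk[Y]/(P)$ is a $\sigma$-field. Every monic homogeneous $R$ with $\sigma R=\pm R$ is uniquely a product of $\sigma$-primes.

\begin{definition}\label{def:tree}
A \emph{residual tree} of size $N$ is a finite rooted tree in which each edge $e$ carries a $\sigma$-field $\kk$, a sign $\eta$, an integer $m\ge1$ and an initial time $t_0$, subject to the following rules.
\begin{enumerate}
\item The root edge has $\kk=\gr E$, $\eta=-1$, $m=N$ and $t_0=-\infty$.
\item An edge with $m=1$ is a \emph{leaf} and has no children.
\item An edge with $m\ge2$ also carries a final time $t_1>t_0$ and a monic $R\in\kk[Y]$ of degree $m$. The polynomial $R$ is homogeneous for $\deg Y=t_1$ and satisfies $\sigma R=\pm R$ and $R\neq Y^m$. Except on the root edge, $R$ is not the $m$-th power of a $\sigma$-prime.
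\item The children of this edge correspond to the factors of $R=\prod P_i^{m_i}$. If $P_i$ has degree $\ell_i$ in $Y$, its child carries $\bigl(\kk[Y]/(P_i),\ \eta^{\ell_i},\ m_i,\ \ell_it_1\bigr)$.
\end{enumerate}
\end{definition}

\subsection{Keys}
We prove the part of MacLane's theory that we need, keeping track of $\sigma$. Let $\phi\in E[x]$ be monic of degree $d$ with $\sigma\phi=\eta\phi$, and let $v$ be a $\sigma$-invariant norm on the space $E[x]_{<d}$ of polynomials of degree less than $d$. Put
\[
\mu_t\Bigl(\sum a_j\phi^j\Bigr)=\min_j\bigl(v(a_j)+jt\bigr),\qquad a_j\in E[x]_{<d}.
\]
We call $(\phi,v,t_0)$ a \emph{key} if $\mu_t$ is submultiplicative for all real $t\ge t_0$, and if for $t>t_0$ we have $\gr_{\mu_t}E[x]=\kk[Y]$, where $\kk=\gr_vE[x]_{<d}$ is a $\sigma$-field and $Y$ is the initial form of $\phi$. The triple $(x,\ord,-\infty)$ is a key.

Let $t>t_0$. Suppose that $g$ is monic of degree $d\ell$ and that its initial form $\bar g$ is monic of degree $\ell$ in $Y$. Since $\kk[Y]=\bigoplus_j\kk[Y]_{<\ell}\,\bar g^j$, we have
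\begin{equation}\label{eq:div}
\mu_t\Bigl(\sum b_jg^j\Bigr)=\min_j\bigl(\mu_t(b_j)+j\ell t\bigr)\qquad\text{for }b_j\in E[x]_{<d\ell}.
\end{equation}
In particular, the quotient norm on $E[x]/(g)$ has graded ring $\kk[Y]/(\bar g)$.

\begin{lemma}\label{lem:aug}
Let $t>t_0$, and let $P\in\kk[Y]$ be a $\sigma$-prime of degree $\ell$. There is a monic $\phi'$ of degree $d\ell$ with initial form $P$ and $\sigma\phi'=\eta^\ell\phi'$. For any such $\phi'$, let $v'$ be the restriction of $\mu_t$ to $E[x]_{<d\ell}$. Then $(\phi',v',\ell t)$ is a key with $\sigma$-field $\kk[Y]/(P)$, and $\mu'_{\ell t}=\mu_t$.
\end{lemma}
\begin{proof}
If $\phi''$ is any monic lift of $P$, take $\phi'=\rho\phi''+\eta^\ell\sigma(\rho\phi'')$. The equality $\mu'_{\ell t}=\mu_t$ is \eqref{eq:div}. For $b,b'$ of degree less than $d\ell$, write $bb'=b_0+b_1\phi'$. By \eqref{eq:div}, both $v'(b_0)$ and $v'(b_1)+\ell t$ are at least $v'(b)+v'(b')$. For $t'>\ell t$, the term $b_1\phi'$ therefore has strictly larger order for $\mu'_{t'}$. So $\mu'_{t'}$ is submultiplicative, with graded ring the polynomial ring over $\kk[Y]/(P)$.
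\end{proof}

\begin{proposition}\label{prop:tree}
There is a residual tree with the following additional data. Each edge $e$ has a key $(\phi,v,t_0)$ and a monic factor $\chi_e$ of $\chi$ of degree $dm$. The keys of the children are obtained by Lemma \ref{lem:aug} at $t=t_1$. On the root edge $\chi_e=\chi$, and on a leaf $\chi_e=\phi$. If $m\geq2$, then $\chi_e$ is the product of the factors attached to the children, and its initial form is $Y^m$ for $t_0<t<t_1$ and $R$ for $t=t_1$.

Conversely, every residual tree arises in this way from a separable $\chi$.
\end{proposition}
\begin{proof}
Suppose that we have a key and a separable $\chi_e=\phi^m+\sum_{j<m}a_j\phi^j$ with $\sigma\chi_e=\pm\chi_e$ and $v(a_j)>(m-j)t_0$. This holds at the root. If $m=1$, we replace $\phi$ by $\chi_e$, which Lemma \ref{lem:aug} allows.

Let $m\ge2$. Put $t_1=\min_jv(a_j)/(m-j)$, which is finite by separability, and let $R$ be the initial form of $\chi_e$ for $\mu_{t_1}$. Suppose that $e$ is not the root and that $R=(Y+c)^m$ with $Y+c$ a $\sigma$-prime. Then we replace $\phi$ by a lift $\phi+a$ of $Y+c$. This is another lift of the same prime of the parent edge, and it has a larger $t_1$. Each time this happens, $t_1=v(a)$ lies in the discrete group of degrees of $\kk$. If the process did not stop, the polynomials $\phi$ would converge to an $m$-th root of $\chi_e$, contrary to separability. So we may assume that $R$ satisfies Definition \ref{def:tree}(3).

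Give $A=E[x]/(\chi_e)$ the quotient norm of $\mu_{t_1}$. Then $\gr A=\prod_i\kk[Y]/(P_i^{m_i})$. The idempotents of this product lift uniquely to orthogonal idempotents $\varepsilon_i$ in the finite $\mfo$-algebra of elements of order $\ge0$. By uniqueness, $\sigma\varepsilon_i=\varepsilon_i$. The map $E[x]_{<d\ell_im_i}\to\varepsilon_iA$ is bijective on graded spaces, so it is an isomorphism of normed spaces. Hence $\varepsilon_iA=E[x]/(\chi_i)$, where $\chi_i$ is monic of degree $d\ell_im_i$, has initial form $P_i^{m_i}$, and satisfies $\sigma\chi_i=\pm\chi_i$. We have $\chi_e=\prod\chi_i$. By \eqref{eq:div}, $\chi_i$ and a key lifting $P_i$ satisfy our starting hypothesis. After the root edge, $m$ decreases at every step, so the tree is finite.

Conversely, given a tree, choose keys by Lemma \ref{lem:aug}. On a leaf the possible $\phi$ form a nonempty open subset of the monic polynomials with $\sigma\phi=\eta\phi$, so we may take $\phi$ separable. Let $\chi_e$ be the product of the polynomials $\phi$ over the leaves descending from $e$. Induction from the leaves shows that $\chi_e$ has initial form $R$ at $t_1$. The factors attached to different children are coprime because their initial forms are. So the product $\chi$ over all leaves is separable and has the given tree.
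\end{proof}

We fix such a tree for $\chi$ and put $V_e=\ker\chi_e(\gamma)$. If $m\ge2$, then $V_e$ is the orthogonal sum of the spaces $\varepsilon_iV_e$ attached to the children.

\section{Types and slices}\label{sec:slices}

Fix $\kk$, $\eta$ and $t=\deg Y$. All modules in this section are graded. Unless they are polynomial or Laurent series modules, they are finite-dimensional over $\FF$.

\subsection{Hermitian modules}

A \emph{hermitian module} is a $\kk[Y]$-module with a perfect $\epsilon$-symmetric $\FF$-bilinear pairing of degree $0$ such that $\langle bu,w\rangle=\langle u,\sigma(b)w\rangle$ for $b\in\kk[Y]$. It is the orthogonal sum of its primary components at the $\sigma$-primes.

\begin{definition}
A \emph{type} over $(\kk,\eta)$ is a sequence $W=(W_\lambda)_{\lambda\ge1}$ of $\kk$-modules, almost all zero. Each $W_\lambda$ has a perfect $\FF$-bilinear pairing of degree $0$ with
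\[
(ca,b)=(a,\sigma(c)b)\quad(c\in\kk),\qquad(b,a)=\epsilon\eta^{\lambda-1}(a,b).
\]
The \emph{partition} of $W$ has $\operatorname{rank}_\kk W_\lambda$ parts equal to $\lambda$, and the sum of its parts is the \emph{size} of $W$. Let $U(W)$ be the product of the isometry groups of the $W_\lambda$. It is a finite group.
\end{definition}

Put $W[Y]=\bigoplus_\lambda W_\lambda\otimes_\kk\kk[Y]$. For homogeneous $a\in W_\lambda$, we give $aY^j$ the \emph{weight} $k=2j-\lambda+1$ and the degree $\deg a+kt/2$. The \emph{standard module} is
\[
L(W)=\bigoplus_\lambda W_\lambda[Y]/(Y^\lambda),\qquad\langle aY^i,bY^j\rangle=\eta^i(a,b)\quad(a,b\in W_\lambda,\ i+j=\lambda-1),
\]
with all other pairings zero. We also define
\begin{equation}\label{eq:u}
\begin{split}
u_t(W)={}&\sum_{\lambda<\nu}\ \sum_{0\le i<\lambda}\dim_\kappa\Hom_\kk(W_\lambda,W_\nu)_{-(\frac{\nu-\lambda}2+i)t}\\
&+\sum_\lambda\ \sum_{1\le i<\lambda}\dim_\kappa\{c\in\End_\kk(W_\lambda)_{-it}:c^\dagger=-\eta^ic\}.
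\end{split}
\end{equation}
For fixed $W$, this vanishes outside a discrete set of $t$.

Let $M$ be a hermitian module and $P$ a $\sigma$-prime of degree $\ell$. The type $W^P(M)$ over $(\kk[Y]/(P),\eta^\ell)$ has components
\[
\ker P^\lambda\big/\bigl(\ker P^{\lambda-1}+P\ker P^{\lambda+1}\bigr),\qquad(a,b)=\langle a,P^{\lambda-1}b\rangle,
\]
with all degrees raised by $(\lambda-1)\ell t/2$.

\begin{lemma}\label{lem:class}
Let $M$ be $P$-primary and let $W=W^P(M)$.
\begin{enumerate}
\item $M$ is determined up to isometry by $W$.
\item The isometry group of $M$ has order $\#\Aut M=q^{u_{\ell t}(W)}\,\#U(W)$.
\item There is a unique finite decreasing filtration $M^k$ by submodules such that $PM^k\subset M^{k+2}$ and $P^k:\gr^{-k}M\to\gr^kM$ is bijective for all $k\ge0$. It satisfies $\langle M^k,M^l\rangle=0$ for $k+l>0$. Moreover $\gr M\cong L(W)$, with $P$ acting as the variable and $\gr^kM$ in weight $k$.
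\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda$ be minimal with $P^\lambda M=0$. Lift a homogeneous basis of $M/\ker P^{\lambda-1}$, one factor at a time if $\kk[Y]/(P)$ is split. The lifts generate a projective $\kk[Y]/(P^\lambda)$-module $M_\lambda$. The pairing is perfect on $M_\lambda$, because $P^{\lambda-1}M_\lambda$ pairs perfectly with $M_\lambda/PM_\lambda$. Passing to the orthogonal complement and repeating, we get an orthogonal sum $M=\bigoplus M_\lambda$, where $M_\lambda/PM_\lambda$ is $W_\lambda$ up to a shift of degrees.

Let $J$ be the kernel of $\End(M)_0\to\prod\End(W_\lambda)_0$. It is a nilpotent ideal stable under $\dagger$. An isometry between the types of two modules lifts, by projectivity, to a module isomorphism $g$ with $g^\dagger g=1+j$ and $j\in J$. If $j\in J^k$, replacing $g$ by $g(1-\rho j)$ puts $j$ in $J^{2k}$. This proves (1), and it shows that $\Aut M\to U(W)$ is surjective.

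The same correction shows that the kernel has a filtration whose quotients are the skew parts of $J^k/J^{k+1}$. So its order is the number of skew elements of $J$. A skew element is given by arbitrary blocks $M_\lambda\to M_\nu$ for $\lambda<\nu$, and by skew diagonal blocks. Filter these by powers of $P$. For $\lambda<\nu$ the quotients are $P^{\nu-\lambda+i}\Hom(W_\lambda,W_\nu)$ with $0\le i<\lambda$. On the diagonal they are $P^i\End(W_\lambda)$ with $1\le i<\lambda$, and $(P^ic)^\dagger=\eta^{\ell i}P^ic^\dagger$. Taking the parts of degree $0$ gives \eqref{eq:u} and proves (2).

For (3), put $M^k=\sum_{2j-\lambda+1\ge k}P^jM_\lambda$. This has all the stated properties. Uniqueness is the uniqueness of the monodromy filtration of a nilpotent endomorphism \cite[1.6.1]{Del}.
\end{proof}

\subsection{Slices}

\begin{definition}\label{def:slice}
The \emph{slice} $S_t(W)$ is the set of $\kk[Y]$-linear endomorphisms $H$ of $W[Y]$ whose blocks are
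\[
H_{\lambda\nu}=\delta_{\lambda\nu}Y^\lambda+\sum_{0\le j<\min(\lambda,\nu)}B_{\lambda\nu j}Y^j,\qquad B_{\lambda\nu j}\in\Hom_\kk(W_\nu,W_\lambda)_{(\frac{\lambda+\nu}2-j)t},
\]
and which are \emph{hermitian}, meaning that
\begin{equation}\label{eq:herm}
(B_{\lambda\nu j}b,a)=\epsilon\eta^{j+1}(B_{\nu\lambda j}a,b)\qquad(a\in W_\lambda,\ b\in W_\nu).
\end{equation}
We call $H=\diag(Y^\lambda)$ \emph{trivial}.
\end{definition}

The slice is a finite affine space over $\kappa$. Outside a discrete set of $t$ it consists of the trivial matrix.

On $W((Y^{-1}))$ put $\{aY^i,bY^j\}=\eta^i(a,b)Y^{i+j}$, with distinct $W_\lambda$ orthogonal, and let $\Res$ denote the coefficient of $Y^{-1}$. Condition \eqref{eq:herm} says that $\Res\{Hu,w\}=\epsilon\Res\{Hw,u\}$ for all $u,w$. Hence
\[
M(H)=W[Y]/HW[Y],\qquad\langle u,w\rangle=\Res\{u,H^{-1}w\},
\]
is a hermitian module. The characteristic polynomial of $Y$ on it is $\det H$. We write $W^P(H)=W^P(M(H))$. If $H$ is trivial, then $M(H)=L(W)$ and $W^Y(H)=W$.

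A \emph{$W$-filtration} of a hermitian module $M$ is a finite increasing filtration $M_{\le k}$ by $\kk$-submodules such that
\[
YM_{\le k}\subset M_{\le k+2},\qquad\langle M_{\le k},M_{\le l}\rangle=0\ \ (k+l<0),\qquad\gr M\cong L(W).
\]
The isomorphism must preserve degrees, the action of $\kk[Y]$ and the pairing, and it must send $\gr_kM$ to weight $k$. There are then $\#U(W)$ such isomorphisms.

\begin{lemma}\label{lem:present}
For every hermitian module $M$,
\[
\#U(W)\cdot\#\{W\text{-filtrations of }M\}=\#\Aut M\cdot\#\{H\in S_t(W):M(H)\cong M\}.
\]
\end{lemma}
\begin{proof}
Put $D=\diag(Y^{\lambda/2})$, and write $o(1)$ for a block matrix that involves only negative powers of $Y^{1/2}$. Define $\mathcal H$ like $S_t(W)$, but allow all $j<(\lambda+\nu)/2$. Its elements have the form $D(1+o(1))D$. Let $\mathcal U$ be the group of polynomial matrices of degree $0$ of the form $D(1+o(1))D^{-1}$. These are the matrices $1+(\sum_jc_{\lambda\nu j}Y^j)$ with $0\le j<(\lambda-\nu)/2$.

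A \emph{framing} of $M$ consists of a $W$-filtration, an isomorphism $\iota:L(W)\to\gr M$, and a $\kk[Y]$-linear map $\psi:W[Y]\to M$ of degree $0$ whose restriction to each $W_\nu$ lands in $M_{\le1-\nu}$ and lifts $\iota$. Such a $\psi$ is bijective on the span of the $aY^j$ with $a\in W_\lambda$ and $j<\lambda$, and it determines the filtration and $\iota$. Two choices of $\psi$ with the same filtration and $\iota$ differ by maps $W_\nu\to M_{\le-\nu}$, and these correspond to the coefficients $c_{\lambda\nu j}$. So the number of framings is $\#\mathcal U$ times the left side of the lemma.

\emph{Step 1: framings correspond bijectively to pairs consisting of $H\in\mathcal H$ and an isometry $M(H)\to M$.} Let $H\in\mathcal H$. On $W_\nu$ it equals $Y^\nu$ plus terms of lower weight, and $H^{-1}=D^{-1}(1+o(1))D^{-1}$. So the weight filtration of $W[Y]$ induces a $W$-filtration of $M(H)$, and the projection $W[Y]\to M(H)$ is a framing.

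Conversely, let $\psi$ be a framing. There is a unique matrix $\Phi$ involving only negative powers of $Y$ such that
\[
\Res\{u,\Phi w\}=\langle\psi u,\psi w\rangle\qquad(u,w\in W[Y]).
\]
The conditions on the pairing give $\Phi=D^{-1}(1+o(1))D^{-1}$. Since the pairing on $M$ is perfect, $\ker\psi=\{w\in W[Y]:\Phi w\in W[Y]\}$.

For $b\in W_\nu$ we have $bY^\nu=0$ in $L(W)$, so $\psi(bY^\nu)\in M_{\le\nu}$. This gives a polynomial matrix $H_0=D(1+o(1))D$ with columns in $\ker\psi$. Then $\Phi H_0=D^{-1}(1+o(1))D$ is a polynomial matrix. It is therefore block unipotent and has a polynomial inverse. So $H:=\Phi^{-1}=H_0(\Phi H_0)^{-1}$ is a polynomial matrix. It is hermitian because the pairing is $\epsilon$-symmetric. Thus $H\in\mathcal H$, and $\psi$ induces an isometry $M(H)\to M$. The two constructions are mutually inverse, because $H^{-1}$ involves only negative powers of $Y$ for every $H\in\mathcal H$.

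\emph{Step 2: the map $\mathcal U\times S_t(W)\to\mathcal H$, $(g,H)\mapsto gHg^*$, is bijective.} Here $g^*$ is defined by $\Res\{gu,w\}=\Res\{u,g^*w\}$. Give $B_{\lambda\nu j}$ the depth $(\lambda+\nu)/2-j$ and $c_{\lambda\nu j}$ the depth $(\lambda-\nu)/2-j$. Depths are positive and add under multiplication. The part of $gHg^*$ of depth $k$ is
\[
B^{(k)}+c^{(k)}D^2+D^2(c^{(k)})^*
\]
plus an expression in coefficients of smaller depth. The term $c^{(k)}D^2$ gives arbitrary coefficients of depth $k$ in the blocks with $\lambda>\nu$ and the range $j\ge\nu$. The next term gives their hermitian transposes. These are exactly the coefficients allowed in $\mathcal H$ and not in $S_t(W)$. So we can solve uniquely for $c^{(k)}$ and $B^{(k)}$ by induction on $k$.

Finally, $g$ induces an isometry $M(H)\to M(gHg^*)$. By the two steps, the number of framings is also $\#\mathcal U$ times the right side of the lemma.
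\end{proof}

\begin{lemma}\label{lem:dom}
If $H\in S_t(W)$ is nontrivial and $\det H$ is a power of $Y$, then the partition of $W^Y(H)$ strictly dominates that of $W$.
\end{lemma}
\begin{proof}
Since $M(H)$ has a $W$-filtration, $\dim\ker Y^k$ on $M(H)$ is at most $\dim\ker Y^k$ on $L(W)$ for all $k$. This is the dominance inequality. Suppose that the partitions are equal, and let $\nu$ be the smallest part. Then $M(H)/Y^\nu M(H)$ has the same dimension as $W[Y]/Y^\nu W[Y]$, so $H\equiv0\bmod Y^\nu$. By the degree bounds, $B_{\lambda\nu j}=0$ and $B_{\nu\lambda j}=0$ for all $\lambda$ and $j$. Remove $W_\nu$ and repeat. This shows that $H$ is trivial.
\end{proof}

\section{Stratification and the formula for orbital integrals}\label{sec:formula}

We regard $W^0$ as a type concentrated in $\lambda=1$. Then $S_r(W^0)$ consists of the matrices $Y-B$ with $B$ skew-adjoint of degree $r$. We assume that $r\le t_1$ on the root edge. Otherwise some root of $\chi$ has order less than $r$, and $\OO_\gamma(f)=0$.

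\subsection{Histories}

\begin{definition}\label{def:history}
A \emph{history} assigns to each edge $e$ an initial type $W_{e,0}$. To each edge that is not a leaf it also assigns times $\tau_1<\dots<\tau_k=t_1$ and nontrivial matrices $H_i\in S_{\tau_i}(W_{e,i-1})$, subject to the following rules.
\begin{enumerate}
\item On the root edge, $W_{e,0}=W^0$ and $\tau_1\ge r$. On the other edges, $\tau_1>t_0$.
\item For $i<k$ we have $\det H_i=Y^m$, and $W_{e,i}$ is defined to be $W^Y(H_i)$.
\item We have $\det H_k=R$, and the child attached to $P$ has initial type $W^P(H_k)$.
\end{enumerate}
Put $\tau_0=r$ on the root edge and $\tau_0=t_0$ on the others. The exponent of the history is
\begin{equation}\label{eq:a}
a(h)=\sum_e\ \sum_{i=1}^k\ \sum_{\tau_{i-1}\le t<\tau_i}u_t(W_{e,i-1}).
\end{equation}
If $\tau_1=r$ on the root edge, we write $H_1=Y-B(h)$. Otherwise we put $B(h)=0$.
\end{definition}

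Lemma \ref{lem:dom} bounds $k$ in terms of $m$. A given type has nontrivial slices only at a discrete set of times. So there are finitely many histories, and \eqref{eq:a} is a finite sum.

\subsection{Moving norms along an edge}
Fix an edge $e$. For real $t$ with $t_0\le t\le t_1$, let $\NN_{e,t}$ be the set of self-dual norms $\alpha$ on $V_e$ with $\alpha(gw)\ge\mu_t(g)+\alpha(w)$ for all $g\in E[x]$. On a leaf we use only $t=t_0$. The condition is equivalent to
\begin{equation}\label{eq:adapt}
\alpha(aw)\ge v(a)+\alpha(w)\quad(\deg a<d),\qquad\alpha(\phi w)\ge t+\alpha(w).
\end{equation}
Then $\gr_\alpha V_e$ is a hermitian module over $\gr_{\mu_t}E[x]$. This ring is $\kk[Y]$ if $t>t_0$, and it is the polynomial ring of the parent edge if $t=t_0$. The initial form of $\chi_e$ kills the module. So for $t<t_1$, and on a leaf, the module is primary for the initial form of $\phi$. It then has a type over $(\kk,\eta)$ of size $m$, which we call the type of $\alpha$.

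Let $\Lambda_e$ be the factor of $\Lambda$ acting on $V_e$. For a type $W$ of size $m$, define
\begin{align*}
N^+_{e,t}(W)&=\#U(W)\cdot\#\bigl(\Lambda_e\backslash\{\alpha\in\NN_{e,t}\text{ of type }W\}\bigr),\\
N^-_{e,t}(W)&=\#U(W)\cdot\#\bigl(\Lambda_e\backslash\{(\alpha\in\NN_{e,t},\ \text{a }W\text{-filtration of }\gr_\alpha V_e)\}\bigr).
\end{align*}
The first is defined for $t<t_1$ and on leaves, and the second for $t>t_0$. We allow the value $\infty$; finiteness will follow from the recursion.

\begin{proposition}\label{prop:flow}
For each $W$ there is a closed discrete set $C(W)\subset\R$ with the following property. If $t_0\le t<t'\le t_1$ and the open interval $(t,t')$ does not meet $C(W)$, then $N^+_{e,t}(W)=N^-_{e,t'}(W)$.
\end{proposition}
\begin{proof}
Let $\mathbb A$ be the group of affine functions $s\mapsto c+ks/2$ with $c\in\R$ and $k\in\Z$. We grade $L(W)$ by $\mathbb A$, giving an element $aY^j$ of weight $k$ the degree $\deg a+ks/2$. Let $\LL\subset\mathbb A$ be the set of degrees that occur. It is stable under negation and under translation by the degrees of $\kk$. Put $\LL'=\LL\cup(\LL+s)$, which is a finite union of cosets of $\Z$. Let $C(W)$ be the set of points at which two distinct members of $\LL'$ agree.

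Order $\mathbb A$ in two ways: by the values just to the right of $t$, and by the values just to the left of $t'$. The two orders agree on $\LL'$. For either order, let $\mathcal X$ be the set of norms $\beta:V_e\setminus\{0\}\to\LL$ such that
\[
\beta(aw)\ge v(a)+\beta(w),\quad\beta(\phi w)\ge s+\beta(w),\quad\ord\langle u,w\rangle-\beta(u)\ge\beta(w)
\]
for $\deg a<d$, and such that $\gr_\beta V_e$, with the induced operators and pairing, is isomorphic to $L(W)$. These conditions compare only members of $\LL'$ and $\infty$. So $\mathcal X$ is the same set for the two orders.

The first order is lexicographic in the value at $t$ and the slope. For this order, giving $\beta$ is the same as giving the real norm $\alpha=\beta(t)$ and a finite decreasing filtration $M^k$ of $M=\gr_\alpha V_e$. Explicitly, $\beta(w)=\alpha(w)+k(s-t)/2$, where $k$ is largest such that the initial form of $w$ lies in $M^k$. The conditions defining $\mathcal X$ become the following:
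\begin{itemize}
\item $\alpha$ satisfies \eqref{eq:adapt} and $\ord\langle u,w\rangle\ge\alpha(u)+\alpha(w)$;
\item each $M^k$ is a submodule, and $\phi$ maps $M^k$ to $M^{k+2}$;
\item $\langle M^k,M^l\rangle=0$ for $k+l>0$, and $\gr M\cong L(W)$.
\end{itemize}
The last condition makes the pairing on $M$ perfect, so $\alpha\in\NN_{e,t}$. By Lemma \ref{lem:class}(3), such a filtration exists exactly when $\alpha$ has type $W$, and it is then unique. So $\mathcal X$ is in bijection with the norms of type $W$ in $\NN_{e,t}$.

The second order is lexicographic in the value at $t'$ and minus the slope. Now $\beta$ is the same as the norm $\beta(t')$ together with an increasing filtration of its graded space. The conditions say that $\beta(t')\in\NN_{e,t'}$ and that the filtration is a $W$-filtration. Both bijections commute with $\Lambda_e$.
\end{proof}

\begin{proposition}\label{prop:rec}
For $t_0<t<t_1$,
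\begin{equation}\label{eq:rec1}
N^-_{e,t}(W)=\sum_{\substack{H\in S_t(W)\\\det H=Y^m}}q^{u_t(W^Y(H))}\,N^+_{e,t}\bigl(W^Y(H)\bigr).
\end{equation}
If the children of $e$ are $e_i$, with primes $P_i$ and initial times $s_i$, then
\begin{equation}\label{eq:rec2}
N^-_{e,t_1}(W)=\sum_{\substack{H\in S_{t_1}(W)\\\det H=R}}\ \prod_iq^{u_{s_i}(W^{P_i}(H))}\,N^+_{e_i,s_i}\bigl(W^{P_i}(H)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Group the norms by the isometry class of $\gr_\alpha V_e$. Lemma \ref{lem:present} gives
\begin{equation}\label{eq:group}
N^-_{e,t}(W)=\sum_{H\in S_t(W)}\#\Aut M(H)\cdot\#\bigl(\Lambda_e\backslash\{\alpha\in\NN_{e,t}:\gr_\alpha V_e\cong M(H)\}\bigr).
\end{equation}
For $t<t_1$, only matrices with $\det H=Y^m$ contribute, and Lemma \ref{lem:class}(1) and (2) give \eqref{eq:rec1}.

Let $t=t_1$. The idempotents $\varepsilon_i$ of Proposition \ref{prop:tree} have order $0$, so $\alpha(w)=\min_i\alpha(\varepsilon_iw)$ for $\alpha\in\NN_{e,t_1}$. The norm of each child at its initial time is $\mu_{t_1}$. Hence $\NN_{e,t_1}=\prod_i\NN_{e_i,s_i}$, and the spaces $\gr_\alpha V_{e_i}$ are the primary components of $\gr_\alpha V_e$. The $i$-th component has size $m_i$, so only matrices with $\det H=R$ contribute. Applying Lemma \ref{lem:class} to each component gives \eqref{eq:rec2}.
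\end{proof}

\subsection{The leaves}
Let $e$ be a leaf and put $K_e=E[x]/(\chi_e)$, with the norm $v$. Its graded ring is $\kk$. So $K_e$ is a field if $\kk$ is not split, and it is a product of two fields exchanged by $\sigma$ if $\kk$ is split. A type $W$ of size one has $u_t(W)=0$ and
\[
\#U(W)=z_e:=\#\{c\in\kk_0:c\,\sigma(c)=1\}.
\]

\begin{lemma}\label{lem:leaf}
If $\kk$ is split, then $N^+_{e,t_0}(W)=z_e$ for every $W$ of size one. Otherwise there is a type $W_e(\gamma)$ such that $N^+_{e,t_0}(W)$ is $z_e$ for $W\cong W_e(\gamma)$ and is $0$ for all other $W$. In this case, sending a form on the $K_e$-module $V_e$ to its type gives a bijection from isometry classes of forms to isomorphism classes of types of size one.
\end{lemma}
\begin{proof}
The set $\NN_{e,t_0}$ consists of the self-dual $K_e$-norms on a module of rank one. In the split case these form a torsor under $\R$, and $\Lambda_e$ acts through the group $\Gamma$ of degrees of $\kk$. Types of size one are classified by the same quotient $\R/\Gamma$.

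If $K_e$ is a field, the $K_e$-norms form a torsor under $\R$ on which duality acts by a reflection. Exactly one of them is self-dual, and we let $W_e(\gamma)$ be its type. The classes of forms are a torsor under the $\sigma$-fixed elements of $K_e^\times$ modulo the elements $c\,\sigma(c)$. The classes of types are a torsor under the corresponding group of homogeneous units of $\kk$. Taking initial forms maps the first group onto the second, as we can lift $\sigma$-fixed elements using $\rho$. The map is injective because a $\sigma$-fixed element with initial form $1$ has the form $c\,\sigma(c)$, by the iteration in Lemma \ref{lem:lift}.
\end{proof}

We say that a history \emph{belongs to} $\gamma$ if $W_{e,0}\cong W_e(\gamma)$ on every nonsplit leaf. Put $z_\chi=\prod z_e$, the product over all leaves.

\subsection{The formula}

\begin{theorem}\label{thm:main}
For every $\gamma\in\g(F)$ with separable characteristic polynomial and every $f$ as in Section \ref{sec:measure},
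\[
\OO_\gamma(f)=\frac{z_\chi}{\#U(W^0)}\sum_{h\text{ belonging to }\gamma}f(B(h))\,q^{a(h)},
\qquad
\OO^{\mathrm{st}}_\gamma(f)=\frac{z_\chi}{\#U(W^0)}\sum_hf(B(h))\,q^{a(h)}.
\]
\end{theorem}
\begin{proof}
Let $e$ be the root edge. A $W^0$-filtration is concentrated in weight $0$, so it exists exactly when $\gr_\alpha V\cong W^0$ as a $\gr E$-module with a pairing. Hence $\#U(W^0)\,\OO_\gamma(1)=N^-_{e,r}(W^0)$ by \eqref{eq:count}. The isometry class of $M(Y-B)$ is the $U(W^0)$-orbit of $B$. So $\#U(W^0)\,\OO_\gamma(f)$ is given by \eqref{eq:group} with the term $H=Y-B$ multiplied by $f(B)$.

Enlarge each $C(W)$ to contain the times at which $u_t(W)\neq0$ or $S_t(W)$ has a nontrivial element. It is still closed and discrete. We now apply two steps alternately. Proposition \ref{prop:rec} expresses $N^-$ through terms $q^{u_t(W)}N^+_{e,t}(W)$. Proposition \ref{prop:flow} then replaces $N^+_{e,t}(W)$ by $N^-_{e,t'}(W)$, where $t'$ is the first point of $C(W)\cup\{t_1\}$ after $t$.

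In \eqref{eq:rec1}, the trivial matrix leaves $W$ unchanged, so we advance through the finite set of points of $C(W)$ on the edge. A nontrivial matrix strictly increases the partition, by Lemma \ref{lem:dom}. Hence every term reaches \eqref{eq:rec2}, and then the leaves, after finitely many steps. The nontrivial matrices chosen on the way form a history $h$, and every history occurs once. The accumulated power of $q$ is $q^{a(h)}$. By Lemma \ref{lem:leaf}, the leaves contribute $z_\chi$ if $h$ belongs to $\gamma$ and $0$ otherwise. This proves the first formula, for the right side of \eqref{eq:count} with any $W^0$.

The $G(F)$-classes with characteristic polynomial $\chi$ correspond to the isometry classes of those forms on the $K$-module $K$ whose underlying space is isometric to $V$. By Lemma \ref{lem:lift}, any other form on $K$ has no self-dual norm with graded space $W^0$, so it contributes zero to \eqref{eq:count}. We may therefore sum the first formula over all forms on $K$. By Lemma \ref{lem:leaf}, each history belongs to exactly one of them.
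\end{proof}

Now let $\g$, $\alpha_0$ and $r=0$ be as in Lemma \ref{lem:geom}. Suppose that $B(h)$ is cyclic. Then every later type has a single part, so there are no later nontrivial matrices in the interior of an edge, and the matrix at the end of each edge is $R$ itself. Thus each cyclic $B\in\g(\kappa)$ with characteristic polynomial $\bar\chi$ begins exactly one history. All these histories have the exponent
\[
a_\reg=\sum_e\ \sum_{\tau_0\le t<t_1}\ \sum_{1\le i<m}\dim_\kappa\{c\in\kk_{-it}:\sigma(c)=-\eta^ic\}.
\]

\begin{theorem}\label{thm:stable}
We have $\SO_\gamma=q^{\,n-\dim\g}\sum_hq^{\,a(h)-a_\reg}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:geom} and Theorem \ref{thm:main}, $\SO_\gamma(f)=c\sum_hf(B(h))q^{a(h)}$ with $c$ independent of $f$. Taking $f=f_\reg$ gives $c\,q^{a_\reg}=q^{\,n-\dim\g}$.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sp}_2$ and $\ord\det\gamma=2j+1$. The root edge ends at $t_1=j+\frac12$ and is followed by one leaf. A history consists of an integer time $i\in[0,j]$ and one of the $q^2-1$ nonzero nilpotent elements of $\mathfrak{sp}_2(\kappa)$. Its exponent is $j+1-i$, and $a_\reg=j+1$. So
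\[
\SO_\gamma=\frac{q^2-1}{q^2}\sum_{i=0}^jq^{-i}=\frac{q+1}q-\frac{q+1}{q^{j+2}},
\]
in agreement with the formula of \cite{CKL} for ramified elements of $\mathfrak{gl}_2$.
\end{example}

\begin{example}\label{ex:hyper}
Let $\g=\mathfrak{sp}_{2n}$ with $n$ even. Suppose that the root edge ends at $t_1=\frac12$ with $R=\pi^nQ(z)$, where $z=Y^2/\pi$ and $Q\in\kappa[z]$ is separable. Let $W$ have the two parts $2n-2k>2k$, both generated in degree $0$. Up to powers of $\pi$, the slice consists of the matrices $\bigl(\begin{smallmatrix}a&b\\ub&c\end{smallmatrix}\bigr)$ over $\kappa[z]$. Here $a$ and $c$ are monic of degrees $n-k$ and $k$, $\deg b<k$, and $u\in\kappa^\times$ is determined by $W$. The equation $\det H=R$ says that $c$ divides $Q+ub^2$. Its solutions $(c,b)$ are the Mumford coordinates of divisors of degree $k$ on the hyperelliptic curve $uw^2+Q(z)=0$. For $k=1$ they are its affine points.
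\end{example}

\section{Application 1: Dependence on the field and on the depth}\label{sec:app1}

\subsection{Change of the local field}
Let $(F',E')$ be a second pair as in the Notations. Suppose that we are given an isomorphism $\gr E\cong\gr E'$ that commutes with $\sigma$ and carries $\gr F$ to $\gr F'$. For the Lie algebras of Theorem \ref{intro1}, one exists whenever $F$ and $F'$ have the same residue field.

\begin{theorem}\label{thm:field}
The same residual trees and leaf types occur over $F$ and over $F'$. For given $W^0$, $r$ and $f$, the number $\OO_\gamma(f)$ depends only on the residual tree and the types $W_e(\gamma)$. The numbers $\OO^{\mathrm{st}}_\gamma(f)$ and $\SO_\gamma$ depend only on the residual tree.
\end{theorem}
\begin{proof}
Definitions \ref{def:tree} and \ref{def:history} involve only $\gr E$. Every tree occurs by Proposition \ref{prop:tree}, and every choice of leaf types occurs, for a suitable form on $K$, by Lemma \ref{lem:leaf}. The remaining statements follow from Theorems \ref{thm:main} and \ref{thm:stable}.
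\end{proof}

\subsection{Lengthening the edges}
Let $e$ be an edge that is not a leaf, and let $j\ge0$ be an integer. We \emph{lengthen $e$ by $2j$} as follows. For $e'$ equal to $e$ or to a descendant of $e$, put $c=j\,[\kk_{e'}:\kk_e]$. On $e'$ we take $\tilde Y=\pi^{2c}Y$ as the new variable and $\pi^{2cm}R$ as the new residual polynomial. We add $2c$ to all these initial and final times, except the initial time of $e$. The $\sigma$-fields do not change. The result is a residual tree, and these operations commute for different edges.

\begin{theorem}\label{thm:poly}
Let $r=0$ and $f=1$, and fix $W^0$ and a residual tree with $t_1\ge0$ on the root edge. Lengthen each edge $e$ that is not a leaf by $2j_e$. Then $\OO^{\mathrm{st}}_\gamma(1)$ is a polynomial over $\mathbb Q$ in the numbers $q^{j_e}$. In the setting of Theorem \ref{thm:stable}, $\SO_\gamma$ is a polynomial in the numbers $q^{-j_e}$. For fixed $N$ and $\gr E$, all such trees are lengthenings of finitely many trees.
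\end{theorem}
\begin{proof}
We first check that the substitution $\tilde Y=\pi^{2c}Y$ changes nothing in the recursion. We have $u_{t+2c}=u_t$. With $\Pi=\diag(\pi^{c\lambda})$, the map $H\mapsto\tilde H=\Pi H\Pi$ is a bijection $S_t(W)\to S_{t+2c}(W)$, and $u\mapsto\pi^{-c}\Pi u$ is an isometry $M(H)\to M(\tilde H)$. Replacing a prime $P$ by $\pi^{2c\ell}P$ does not change the isomorphism class of $W^P$: multiplication by $\pi^{c\ell(\lambda-1)}$ identifies the two versions of $W_\lambda^P$.

Hence lengthening $e$ by $2j$ inserts the $j$-th power of a fixed matrix $\Theta_e$ into the sum over histories. Its entry $\Theta_e(W,W')$ is the weighted number of ways to pass from $W$ to a type isomorphic to $W'$ during the interval $[t_1,t_1+2)$, using matrices with determinant $Y^m$. Only finitely many types can be reached from $W$. By Lemma \ref{lem:dom}, $\Theta_e$ is triangular for strict dominance. Its diagonal entries are $q^{\omega(W)}$, where $\omega(W)=\sum_{t_1\le t<t_1+2}u_t(W)$.

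Put $r_\lambda=\operatorname{rank}W_\lambda$ and $\Delta=m^2-\sum_{\lambda,\nu}r_\lambda r_\nu\min(\lambda,\nu)$. A graded $\FF$-space of dimension $d$ has total $\kappa$-dimension $kd$ in a half-open interval of degrees of integer length $k$. Applying this to each term of \eqref{eq:u} gives
\[
\omega(W)=\begin{cases}\tfrac12[\kk:\FF]\,\Delta&\text{if }\sigma\ne1\text{ on }\kk;\\[2pt]
\tfrac12\Delta-\epsilon\sum_\lambda r_\lambda\lfloor\lambda/2\rfloor&\text{if }\sigma=1\text{ on }\kk.\end{cases}
\]
In the second case $\kk=\FF$ and $\eta=-1$. The number $\Delta$ is the dimension of the complex nilpotent $\mathrm{GL}_m$-orbit with the partition of $W$. The second expression is the dimension of the corresponding orbit of $\mathrm{Sp}_m$ or $\mathrm O_m$. The closure order on these orbits is the dominance order \cite[Chapter 6]{CM}, so $\omega$ increases strictly along every chain of types.

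It follows that each entry of $\Theta_e^j$ is a rational linear combination of the numbers $q^{j\omega(W')}$. This proves the first assertion. Lengthening increases $a_\reg$ by $j$ times the value of $\omega$ at a type with one part, which is its maximum. This proves the second.

Every tree is a lengthening of one with $t_1<2$ on the root edge and $t_1-t_0\le2$ on the other edges that are not leaves. The number of edges and the denominators of the times are bounded in terms of $N$. For given $\kk$ and $t_1$ there are finitely many $R$. So there are finitely many such trees.
\end{proof}

\section{Application 2: A closed formula for $\mathfrak{sp}_{2n}$}\label{sec:app2}

Let $\g=\mathfrak{sp}_{2n}$ with $n\ge2$ and $p$ odd. We allow $p$ to divide $n$. Suppose that every root of $\chi$ has order $1/n$. This holds, for instance, if $\chi$ is irreducible and $\ord\det\gamma=2$. The root edge ends at $t_1=1/n$ with
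\[
R=Y^{2n}+\beta\pi Y^n+c\pi^2,\qquad\beta\in\kappa,\ c\in\kappa^\times,
\]
and $\beta=0$ if $n$ is odd. We define an integer $k\ge n$ and $\beta',c'\in\kappa$ as follows.

If $\beta^2\ne4c$, all the children are leaves, and we put $(k,\beta',c')=(n,\beta,c)$.

If $\beta^2=4c$, then $n$ is even and $R=(Y^n-\theta\pi)^2$. There is one child. It has $m=2$, $\eta=1$, $t_0=1$ and $\kk=\kappa[\zeta^{\pm1}]$, where $\deg\zeta=1/n$ and $\sigma\zeta=-\zeta$. Its residual polynomial is fixed by $\sigma$, so it has the form $Y^2+\beta'\zeta^kY+c'\zeta^{2k}$, where $k/n$ is the final time and $k>n$ is an integer. By Definition \ref{def:tree}(3), $\beta'^2\ne4c'$.

In both cases $\beta'=0$ if $k$ is odd. For odd $k$, let $\xi=1$ if $-c'$ is a square in $\kappa$, and $\xi=-1$ otherwise.

\begin{theorem}\label{thm:closed}
With this notation,
\[
\SO_\gamma=\frac{\#\mathrm{Sp}_{2n}(\kappa)}{q^{n(2n+1)}}\times
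\begin{cases}
\displaystyle\sum_{i=0}^{k/2}q^{-i}&\text{if $k$ is even};\\[12pt]
\displaystyle\sum_{i=0}^{(k-1)/2}q^{-i}+\frac{q^{-(k-1)/2}}{q-\xi}&\text{if $k$ is odd}.
\end{cases}
\]
\end{theorem}

The term $i=0$ is the lower bound of \cite{CKL}.

\begin{proof}
The nilpotent orbits in $\g(\kappa)$ correspond to the types $W$ of size $2n$ with integer degrees. By Lemma \ref{lem:class}(2), the orbit of $W$ has $\#\mathrm{Sp}_{2n}(\kappa)/(q^{u_0(W)}\#U(W))$ elements. A type with one part has $u_0=n$. So Theorem \ref{thm:stable} becomes
\[
\SO_\gamma=\frac{\#\mathrm{Sp}_{2n}(\kappa)}{q^{n(2n+1)}}\sum_W\frac1{\#U(W)}\sum_{h'}q^{-\delta(h')}.
\]
Here $h'$ runs over the continuations after time $0$ of a history that has reached $W$. The \emph{deficit} $\delta(h')$ is the amount by which its exponent, counted after time $0$, falls short of that of a history with one part. By the \emph{mass} of a set of continuations we mean their number, weighted by $1/\#U(W)$. Since $\ord\det\gamma=2$, only types with at most two parts contribute.

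\emph{One part.} There are two types, each with $\#U(W)=2$. They contribute $1$. For $0<t<1/n$ they have $u_t=1$ at $t=1/i$ for odd $i$ with $n<i<2n$, and $u_t=0$ elsewhere.

\emph{Two parts $\lambda>\nu$.} Both parts are even and $\nu<n$. There are four types, indexed by the square classes of $u_\lambda=(w_\lambda,w_\lambda)$ and $u_\nu=(w_\nu,w_\nu)$ for generators $w_\lambda,w_\nu$ of degree $0$. Each has $\#U(W)=4$. For $0<t<1/n$, only the block $H_{\lambda\lambda}$ can have a nonzero coefficient, so $\det H=Y^{2n}$ forces $H$ to be trivial. In this range $u_t=1$ at $t=1/i$ for odd $i$ with $n<i<\lambda$, and $u_t=0$ elsewhere. The deficit is therefore $\nu/2$.

At $t=1/n$, the coefficients are a term $\beta_1\pi Y^{\lambda-n}$ in $H_{\lambda\lambda}$, present only for even $n$, and a constant off-diagonal entry $b\pi$. We find
\[
\det H=Y^{2n}+\beta_1\pi Y^n-(u_\lambda/u_\nu)b^2\pi^2 .
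\]
So $\det H=R$ has two solutions for two of the four types and none for the others, which gives mass $1$. Since $b\neq0$, the module $M(H)$ is cyclic, and the deficit does not grow later. The contribution is $q^{-\nu/2}$ for each even $\nu$ with $2\le\nu<n$.

\emph{Two parts equal to $n$.} The type is a plane $\overline W$ over $\kappa$, symplectic if $n$ is odd and quadratic if $n$ is even. For $0<t<1/n$ the slice is trivial and $u_t=0$, so the deficit is $\lfloor n/2\rfloor$. At $t=1/n$ we have $H=Y^n+\pi B$ with $\det(z+B)=z^2+\beta z+c$.

If $n$ is odd, then $k=n$ and $B\in\mathfrak{sl}_2(\kappa)$ has determinant $c$. These $B$ form one orbit, with stabilizer of order $q-\xi$. This gives the last term of the formula for odd $k$ and completes this case.

Let $n$ be even, so that $B$ is self-adjoint. If $k>n$, then $B+\theta$ is nilpotent. If it is nonzero, then $M(H)$ is cyclic. If it is zero, the child edge starts with the type $\overline W\otimes\kk$, which has two parts equal to $1$ and has $u_t=0$. The slice of this type is trivial except at the times $i/n$, where it consists of the matrices $Y+\zeta^iB$ with $B^\dagger=(-1)^iB$. On the child edge, a type with one part has $u_t=1$ at the times $i/n$ with $i$ odd, and $u_t=0$ elsewhere.

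Call the end of the root edge step $n$, and the time $i/n$ on the child edge step $i$. A history that keeps two parts until step $i$, and then either becomes cyclic or reaches the leaves, has deficit $\lfloor i/2\rfloor$. It remains to compute three masses, summed over the two quadratic planes.
\begin{itemize}
\item At a step $i<k$ we need a nonzero nilpotent operator. A skew one does not exist. Self-adjoint ones exist only on the hyperbolic plane, where there are $2(q-1)$ of them, and this is also the order of the orthogonal group. So each even $i$ with $n\le i<k$ has mass $1$.
\item At step $k$ with $k$ even, we need a self-adjoint operator with a given separable characteristic polynomial. The pairs $(\overline W,B)$ are the quadratic forms of rank one over an \'etale algebra with $s$ field factors. There are $2^s$ classes, each with $2^s$ automorphisms. The mass is $1$.
\item At step $k$ with $k$ odd, we need a skew operator of determinant $c'$. There are two on the plane whose orthogonal group has order $2(q-\xi)$, and none on the other plane. The mass is $1/(q-\xi)$.
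\end{itemize}
Adding all the contributions gives the theorem.
\end{proof}

\end{document}
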